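\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[marginratio=1:1,height=597pt,width=460pt,tmargin=117pt]{geometry}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oN}{\overline{N}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cInd}{\text{c-}\mathrm{Ind}}
\newcommand{\sym}{\mathrm{sym}}

\title[Non-admissible supercuspidal representations of $\GL_n$]{Non-admissible supercuspidal representations of $p$-adic $\GL_n$ in characteristic $p$}
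\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a non-archimedean local field of any residual characteristic $p$, let $n\geq2$, and suppose $(n,F)\neq(2,\Qp)$. We construct continuum many absolutely irreducible smooth representations of $\GL_n(F)$ over $\Fp$ which are non-admissible and supercuspidal. They can be taken to be quotients of a universal supersingular module if $n\leq3$, or if $F\neq\Qp$ and the residue field is large in terms of $n$. In place of diagrams, we use a self-similarity property of the compact induction of the Steinberg weight.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field with residue field $\Fq$ of characteristic $p$. We study smooth representations of $\GL_n(F)$ on vector spaces of the same characteristic. Such a representation is \emph{admissible} when each compact open subgroup fixes only a finite-dimensional subspace. Abe, Henniart, Herzig and Vign\'eras asked whether irreducibility forces admissibility \cite[Question 1]{ahhv}. For absolutely irreducible representations of $\GL_2(\Qp)$ it does \cite{BL,Breuil,Berger}. The first counterexamples, for $\GL_2$ over unramified extensions of $\Qp$, are due to Le \cite{Le} and Ghate--Sheth \cite{GS}. Ghate, Le and Sheth \cite{GLS} then found absolutely irreducible non-admissible representations of $\GL_n(F)$ over $\Fq$ for all $n\geq2$, assuming $p>3$ and $q>p$. More recently, Le and Singh \cite{LS} treated all $F\neq\Qp$ with $p>7$, Huang \cite{Huang} treated $\GL_2$ over totally ramified extensions with $p\geq5$, and Kozio\l{} \cite{Koziol} passed to split groups.

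All these constructions start from a diagram for $\GL_2$ and reach higher rank by parabolic induction. They do not tell us whether non-admissibility is only inherited from small Levi subgroups, or whether it also occurs among the representations which cannot be obtained by induction. We show that it does occur there, in every rank.

Call an absolutely irreducible smooth $\Fp$-representation $\pi$ of $\GL_n(F)$ \emph{supercuspidal} if no scalar extension of $\pi$ is a subquotient of the parabolic induction of a smooth representation $\rho$ of a proper Levi subgroup, where $\rho$ has a central character. We do not require $\rho$ to be irreducible or admissible.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $(n,F)\neq(2,\Qp)$. Then $\GL_n(F)$ has $2^{\aleph_0}$ pairwise non-isomorphic smooth representations over $\Fp$, with trivial central character, which are absolutely irreducible, supercuspidal and non-admissible.
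\end{theorem}

\noindent There is no hypothesis on $p$, and the excluded pair is a true exception by the results quoted above. These representations do not embed in the parabolic induction of any representation of a proper Levi subgroup (Remark \ref{rmk:end}).

In a wide range we also obtain supersingularity in the original sense of Barthel and Livn\'e. Let $\cO$ be the ring of integers of $F$, let $\St$ be the Steinberg representation of $\GL_n(\Fq)$, and put $P=\cInd_{F^\times\GL_n(\cO)}^{\GL_n(F)}\St$. Let $T_1,\dots,T_{n-1}$ be the usual Hecke operators on $P$.

\begin{theorem}\label{thm:ss}
For each $n$ there is a constant $q_0(n)$ with the following property. If $n\leq3$, or if $F\neq\Qp$ and $q\geq q_0(n)$, then the representations in Theorem \ref{thm:main} can be chosen to be quotients of the universal supersingular module $P/(T_1,\dots,T_{n-1})P$.
\end{theorem}

The main point is that $P\oplus P$ is a subquotient of $P$. In a quotient of $P$ containing two copies of $P$, we spend one copy on a relation which turns a given vector into a generator. The other copy survives, so the process can be repeated, and the limit is irreducible. Along the way we create arbitrarily long nilpotent Jordan blocks for each $T_i$. They rule out both admissibility and parabolic induction. A valuation argument allows us to destroy all non-scalar endomorphisms as well.

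Imposing relations one at a time is a familiar way of building simple groups \cite{Ol}. For $F\neq\Qp$, the self-similarity of $P$ comes from extra invariants in the universal supersingular modules of $\GL_2(F)$, of the kind first noticed by Breuil \cite{Breuil} and studied in \cite{Hendel,Wu}. For $F=\Qp$ it comes from an explicit function on the flag variety of $\GL_3$ modulo $p^2$. The closest earlier work in higher rank is that of Feng, Lee, Li, McDonald and Reddy \cite{FLLMR}. They show by global methods that certain universal supersingular modules of generic weight have infinitely many principal series subquotients. Those modules are thus non-admissible, but this says nothing about their irreducible quotients.

\subsection*{Notation and convention}
Let $\varpi$ be a uniformizer of $F$. Representations are smooth. Unless stated otherwise the coefficient field $k$ is $\Fp$ or $\Fq$, and it is $\Fq$ whenever non-trivial characters are involved.

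For $J\subseteq\{1,\dots,n-1\}$, let $M_J$ be the standard Levi subgroup of $\PGL_n(F)$ with simple roots $\alpha_i$, $i\in J$. The letter $G$ denotes one of the $M_J$. Let $K=G\cap\PGL_n(\cO)$, and let $K(1)$ be its first congruence subgroup. Let $D$ be the diagonal torus, and let $N$ and $\oN$ be the upper and lower unipotent subgroups of $G$. A subscript $0$ means intersection with $K$. We embed $D(\Fq)$ in $D_0$ by Teichm\"uller lifts and view roots as characters $D_0\to\Fq^\times$. For a standard Levi subgroup $M\subseteq G$, we write $\Ind_M^G$ for smooth induction from $M\oN$. This functor is exact. Objects attached to $M$ instead of $G$ carry a subscript $M$.

Let $t_i=\mathrm{diag}(\varpi,\dots,\varpi,1,\dots,1)$, with $i$ entries $\varpi$. Let $\Lambda$ be the group generated by $t_1,\dots,t_{n-1}$, and $\Lambda^+$ the submonoid in which the exponents of $t_i$, $i\in J$, are non-negative. We write $\lambda\gg0$ when these exponents are large enough. The element $\lambda$ of the group algebra $k[\Lambda]$ is written $T_\lambda$, and $T_i=T_{t_i}$. With $T_0=T_n=1$, put
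\[
Z_i=T_{i-1}T_{i+1}T_i^{-2},\qquad \cH=k[\Lambda^+],\qquad \fm=(T_i:i\in J)\subseteq\cH,\qquad \kappa=\mathrm{Frac}\,\cH .
\]
For any representation $\pi$, the space $\pi^{N_0}$ is an $\cH$-module under the Hecke action \cite{Emerton}
\[
T_\lambda*v=\sum_{u\in N_0/\lambda N_0\lambda^{-1}}u\lambda v,
\]
which commutes with $D_0$. Vectors in $\pi^{N_0}$ are \emph{independent} if they are linearly independent over $\cH$. A single independent vector is \emph{free}. Finally, $\langle E\rangle$ is the subrepresentation generated by $E$.

\section{The universal module}

Let $\chi$ be a character of $D_0$. Let $R(\chi)$ be the space of locally constant functions $f:\oN\backslash G\to k$ of compact support such that $f(dg)=\chi(d)f(g)$ for $d\in D_0$. The group $G$ acts by right translation, and $(T_\lambda f)(g)=f(\lambda g)$ makes $R(\chi)$ a free $k[\Lambda]$-module. For $j\notin J$, the operator $T_j$ is the action of the central element $t_j$. We have $R(\chi)=\Ind_M^GR_M(\chi)$.

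An element $f$ is determined by its \emph{coefficients} $f_\lambda:N\to k$, $x\mapsto f(\lambda^{-1}x)$, for $\lambda\in\Lambda$. For $y\in N$ we have
\begin{equation}\label{eq:coef}
(y^{-1}\lambda f)_{\lambda\nu}(x)=f_\nu(\lambda^{-1}xy^{-1}\lambda).
\end{equation}
We identify a locally constant function on $N_0$ with the element of $R(\chi)$ supported on $\oN D_0N_0$ which extends it. By linearity, the same applies to $k[\Lambda]$-valued functions on $N_0$.

Define the \emph{height} $\Lambda\to\mathbb{Z}$ by $t_i\mapsto i(n-i)$, so that $Z_i$ has height $-2$. The set $N\cap\oN\nu K$ is compact, equals $N_0$ for $\nu=1$, and is empty unless $T_\nu$ is a monomial in the $Z_i$, $i\in J$. Hence a non-zero $f$ has finitely many non-zero coefficients of each height, and their heights are bounded above. Those of the greatest height are its \emph{leading coefficients}. The \emph{symbol} of a leading coefficient $f_\lambda$ is the function $u\mapsto f_\lambda(\lambda u\lambda^{-1})$ on $N_0$. For a subrepresentation $S$, let $\sym(S)$ be the span of all symbols of elements of $S$.

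Call a $K$-stable subspace $E\subseteq R(\chi)$ \emph{good} if its elements are supported on $\oN K$ and restriction to $N_0$ is injective on $E$.

\begin{lemma}\label{lem:symbol}
\begin{enumerate}
\item If $E$ is good, then $\langle E\rangle\cong\cInd_K^GE$ and $\sym\langle E\rangle=E|_{N_0}$.
\item Let $S\subseteq R(\chi)$ be a subrepresentation, and let $\phi^1,\dots,\phi^m\in R(\chi)$ be $N_0$-fixed modulo $S$. Suppose that each $\phi^j$ has a single leading coefficient, at the same $\mu\in\Lambda^+$ and supported on $N_0$. If their symbols are linearly independent modulo $\sym(S)$, then the $\phi^j$ are independent in $R(\chi)/S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $G$ is the disjoint union of the sets $y^{-1}\lambda K$, for $\lambda\in\Lambda$ and $y\in\lambda N_0\lambda^{-1}\backslash N$. Let $f=\sum y^{-1}\lambda f^{\lambda,y}$ with $f^{\lambda,y}\in E$, and let $h$ be the greatest height of a $\lambda$ which occurs. By \eqref{eq:coef}, the coefficients of $f$ of height $>h$ vanish, and in height $h$ we have $f_\lambda(\lambda u\lambda^{-1}y)=f^{\lambda,y}(u)$ for $u\in N_0$. Both claims follow.

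(2) Lift $T_\lambda*\phi^j$ to $R(\chi)$ using coset representatives which include $1$. By \eqref{eq:coef}, the lift has a single leading coefficient, at $\lambda\mu$, with the same symbol as $\phi^j$. So a non-trivial linear combination of these lifts has a symbol outside $\sym(S)$.
\end{proof}

A function supported on $\oN K$ and non-zero on $N_0$ has the shape required in (2), with $\mu=1$.

Let $e\in R(\chi)$ be the constant function $1$ on $N_0$. Its $K$-span $\sigma(\chi)$ is irreducible and $\sigma(\chi)^{N_0}=ke$ \cite{CL}. The kernel of restriction to $N_0$ thus has no $N_0$-invariants, so $\sigma(\chi)$ is good. Put $P(\chi)=\langle e\rangle\cong\cInd_K^G\sigma(\chi)$, and write $R=R(1)$ and $P=P(1)$. Here $\sigma(1)=\St$ is the space of functions on the flag variety over $\Fq$ whose sum over each panel is zero. By (1) below, this notation agrees with the introduction, up to the numbering of the $T_i$. Part (1) is a case of Herzig's comparison isomorphism \cite[Theorem 3.1]{Her}.

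\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item We have $T_\lambda*e=T_\lambda e$ for $\lambda\in\Lambda^+$, so $P(\chi)$ is $\cH$-stable. If $M=M_I\subseteq G$, then $\Ind_M^GP_M(\chi)=P(\chi)[T_j^{-1}:j\notin I]$. In particular, $R(\chi)=\bigcup_\lambda T_\lambda^{-1}P(\chi)$.
\item Every non-zero subrepresentation of $P(\chi)^m$ contains a non-zero element of $(\cH e)^m$. Thus a map $P(\chi)^m\to\pi$ is injective if and only if the images of the $m$ copies of $e$ are independent. The $\cH$-module $P(\chi)^{N_0}$ has rank one.
\item If $D_0$ acts on $w\in\pi^{N_0}$ by $\chi$ and $\lambda\gg0$, then some map $P(\chi)\to\pi$ sends $e$ to $T_\lambda*w$. If $\pi$ has a free vector on which $D(\Fq)$ acts by $\chi$, then $P(\chi)$ embeds in $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first formula follows from \eqref{eq:coef}. The induced representation contains $e$ and is stable under $T_j^{-1}$ for $j\notin I$. Conversely, let $U\subseteq N$ be the unipotent radical of $MN$. For $m\in M$ and $z\in\Lambda$ central in $M$, the function $T_z^{-1}zme$ is supported on $M\oN U'$, where $U'=zmU_0(zm)^{-1}$, and has the constant value $me_M$ on $U'$. The groups $U'$ become arbitrarily small as $z$ varies. So the $G$-translates of these functions span $\Ind_M^GP_M(\chi)$.

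(2) Let $x\in P(\chi)^m$ and $\mu\gg0$. Then $\mu x$ lies in the $m$-th power of $\bigoplus_{\lambda\in\Lambda^+}k[N_0]\lambda\sigma(\chi)$. Each summand is induced from $\lambda N_0\lambda^{-1}$, and its $N_0$-invariants are spanned by $T_\lambda*e$. So the invariants of $k[N_0]\mu x$, which are non-zero if $x\neq0$, lie in $(\cH e)^m$. If $x$ is $N_0$-fixed, they contain $T_\mu*x$.

(3) For $\lambda\gg0$, the group $K'=\oN_0D_0\lambda N_0\lambda^{-1}$ acts on $\lambda w$ by $\chi$. The resulting map $\Ind_{K'}^K\chi\to\pi$ sends $e|_K$ to $T_\lambda*w$. Restrict it to $\sigma(\chi)$ and use Frobenius reciprocity. For the second claim, the pro-$p$ part of $D_0$ fixes a non-zero vector in the $\chi$-eigenspace of $D(\Fq)$ on $\pi^{N_0}\otimes_{\cH}\kappa$. A suitable multiple is a free $D_0$-eigenvector in $\pi^{N_0}$. Now apply the first claim and (2).
\end{proof}

Let $s\in R$ be the characteristic function of $\oN K$, and put $P^\circ=\langle s\rangle\cong k[G/K]$. Counting the points of the Schubert cells of a Grassmannian modulo $p$ gives $T_is=\sum_{g\in Kt_iK/K}gs$. So $P^\circ$ is $\cH$-stable. We claim that for $\lambda\gg0$,
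\begin{equation}\label{eq:GK}
T_\lambda*s=T_\lambda\Delta e,\qquad T_\lambda\Delta P\subseteq P^\circ,\qquad T_\lambda P^\circ\subseteq P,\qquad\text{where }\Delta=\prod_{i\in J}(1-Z_i).
\end{equation}
By Frobenius reciprocity, a $K$-map $\St\to R$ sends $e$ into $k[\Lambda]e$. So Lemma \ref{lem:basic} gives $T_\lambda*s=T_\lambda ce$, with $c\in k[\Lambda]$ independent of $\lambda\gg0$. By \eqref{eq:coef}, the coefficient of $T_\nu$ in $c$ is $\#(N\cap\oN\nu K)/N_0$. The generating series of these integers is given by the Gindikin--Karpelevich formula \cite[Theorem 3.1]{Cas}:
\[
\prod_{\gamma}\frac{1-q^{b-a}Z_a\cdots Z_b}{1-q^{b-a+1}Z_a\cdots Z_b},
\]
where $\gamma=\alpha_a+\dots+\alpha_b$ runs over the positive roots of $G$. Modulo $p$ this is $\Delta$. The two inclusions follow from this and Lemma \ref{lem:basic}(1).

Call a representation of $G$ \emph{large} if it has a subquotient isomorphic to $P$, and \emph{small} otherwise.

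\begin{lemma}\label{lem:large}
\begin{enumerate}
\item Let $\pi'\subseteq\pi$. If $P^m$ is a subquotient of $\pi$, then for some $a$, $P^a$ is a subquotient of $\pi'$ and $P^{m-a}$ is a subquotient of $\pi/\pi'$. Small representations are closed under subquotients, extensions and directed unions.
\item An $\Fp$-representation $\pi$ is large if and only if $\pi\otimes\Fq$ is large.
\item A finitely generated subquotient of $R(\chi)$ is a subquotient of $P(\chi)$. The functor $\Ind_M^G$ preserves largeness.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subrepresentation $\pi'$ cuts out a subrepresentation $Y\subseteq P^m$. Choose a maximal independent family in $Y\cap(\cH e)^m$, of size $a$, and extend it to an independent family of size $m$ in $(\cH e)^m$. By Lemma \ref{lem:basic}(2), the first $a$ vectors generate $P^a$ in $Y$, and the others generate a copy of $P^{m-a}$ meeting $Y$ trivially. For directed unions, use that $P$ is finitely generated.

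(2) As an $\Fp$-representation, $\pi\otimes\Fq$ is a finite sum of copies of $\pi$. Apply (1).

(3) This follows from Lemma \ref{lem:basic}(1).
\end{proof}

\section{Self-similarity of the universal module}

We call $J$ a \emph{block} if $J=\{i,i+1\}$, or if $J=\{i\}$ and $F\neq\Qp$. We first work with blocks and then pass to $\PGL_n(F)$. When $J=\{i\}$, we identify $N$ with $F$.

\begin{lemma}\label{lem:rankone}
Let $F\neq\Qp$. If $J=\{i\}$ and $\chi$ is a power of $\alpha_i$, then $P(\chi)/T_iP(\chi)$ is large. For arbitrary $J$, the representation $P(\chi)$ is large whenever $\chi$ is a product of roots of $G$.
\end{lemma}

\begin{proof}
Let $J=\{i\}$ and let $\chi$ be arbitrary. Define $1\leq r\leq q-1$ by $\chi(\alpha_i^\vee(a))=a^r$ for $a\in\Fq^\times$. Consider the forms of degree $r$ in the first row, modulo $\varpi$, of the $2\times2$ block of $g\in K$. After twisting by a character, they give a $K$-stable subspace $E\subseteq R(\chi)$ supported on $\oN K$ and containing $e$. Let $x_0$ be the reduction of $x\in\cO$. Then $E|_{N_0}$ consists of the polynomials in $x_0$ of degree $\leq r$, so $E$ is good. The forms which give polynomials of degree $<r$ vanish off the big cell. So these polynomials, viewed as functions on $N_0$, belong to $E$.

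Define a function $\phi$ on $\cO$ and an integer $c$ as follows.
\begin{itemize}
\item If $p\in\varpi^2\cO$, write $x=x_0+x_1\varpi$ in $\cO/\varpi^2=\Fq[\varpi]/\varpi^2$. Put $\phi=x_1$ and $c=1$.
\item If $p$ is a uniformizer, then $q>p$. Let $(x_0,x_1)$ be the Witt coordinates of $x$ modulo $p^2$. Put $\phi=x_1$ if $r\geq p$ and $\phi=x_0^p$ if $r<p$. Put $c=p$.
\end{itemize}
For $u\in\cO$, the difference $\phi(x+u)-\phi(x)$ is constant, except in the case of the Witt coordinate $x_1$, where it is a polynomial in $x_0$ of degree $<p$. So it always lies in $E$. Moreover $\phi\notin E|_{N_0}$, and $D(\Fq)$ acts on $\phi$ by $\chi\alpha_i^{-c}$. By Lemmas \ref{lem:symbol} and \ref{lem:basic}(3), $P(\chi\alpha_i^{-c})$ embeds in $R(\chi)/\langle E\rangle$, which is a quotient of $R(\chi)/P(\chi)$.

By inducing and using Lemma \ref{lem:large}(3), we see that $P(\chi\alpha_i^{-c})$ is a subquotient of $P(\chi)$ for any $J$ containing $i$. As $c$ is prime to $q-1$, iteration proves the second claim. It follows that $R(\chi)/P(\chi)$ is large in the situation of the first claim. This quotient is a union of successive extensions of copies of $P(\chi)/T_iP(\chi)$.
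\end{proof}

\begin{lemma}\label{lem:Phi}
Let $F\neq\Qp$ and $J=\{i\}$, and let $\ell:\cO\to\Fp$ be a non-zero continuous additive map. There is a function $\Phi_{i,\ell}$ on $N_0$ with values in $k[T_{i-1},T_i^{\pm1},T_{i+1}]$ which is $N_0$-fixed in $R/P^\circ$ and has a single leading coefficient, at $t_i^2$, with symbol $\ell$.
\end{lemma}

\begin{proof}
For a function $d$ on $\cO$, put $\tau d(x)=\sum_bd(x+\varpi b)$, where $b$ runs over fixed representatives of $\Fq$. The series $\sum_\lambda f_\lambda T_\lambda$ attached to $f=t_i^2s$ is
\[
T_i^2(1-Z_i)\sum_{j\geq0}Z_i^j\,\mathbf{1}_{\varpi^{2-j}\cO}.
\]
Let $d$ be a function on $\cO/\varpi^2$ with sum zero. Combining the $N_0$-translates of $t_i^2s$ with coefficients $d$ gives $T_i^2(1-Z_i)(d+Z_i\tau d)\in P^\circ$.

Choose $\phi:\cO\to\Fp$ with $\phi(0)=0$ and $\phi(x+\varpi^2y)=\phi(x)+\ell(y)$. For $u\in\cO$, the function $d(x)=\phi(x+u)-\phi(x)$ factors through $\cO/\varpi^2$ and has sum $\ell(q^2u/\varpi^2)$. This vanishes, because $q^2/\varpi^2\in p\cO$ when $F\neq\Qp$. Since $\tau$ commutes with translations, $\Phi_{i,\ell}=T_i^2(1-Z_i)(\phi+Z_i\tau\phi)$ is as required.
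\end{proof}

\begin{lemma}\label{lem:torsion}
If $J$ is a block, then the $\fm$-power torsion submodule of $R/P$ is large.
\end{lemma}

\begin{proof}
We may take $k=\Fq$. By Lemma \ref{lem:rankone} we may assume $J=\{i,i+1\}$. Let $\beta=\alpha_i\alpha_{i+1}$ be the highest root.

Attach to $g\in K$ the first row $v$ of its $3\times3$ block and the last column $w$ of the inverse of that block. This identifies $\oN_0D_0\backslash K$ with the set $\mathcal{F}(\cO)$ of pairs $(v,w)$ of primitive vectors with $vw=0$, each up to a unit. We view functions on $\mathcal{F}(\cO)$ as elements of $R$ supported on $\oN K$. A fibre of type $1$ (resp.\ $2$) is a projective line in $\mathcal{F}(\cO)$ obtained by fixing $w$ (resp.\ $v$).

Choose a lift $(v_b,w_b)$ of each $b\in\mathcal{F}(\Fq)$. For $(v,w)\equiv(v_b,w_b)\bmod\varpi$, put
\[
f(v,w)=(v_1w_3)^{q-2}\,\frac{vw_b}{\varpi}\bmod\varpi ,
\]
with the convention $0^0=1$. Since $vw_b\equiv-v_bw\bmod\varpi^2$, the restriction of $f$ to a fibre of either type factors through $\mathbb{P}^1(\Fq)$. Summing over $\mathbb{P}^1(\Fq)$ gives a function $\int_jf$ on the set of fibres of type $j$. For $g=1+\varpi Y\in K(1)$, we have
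\begin{equation}\label{eq:linear}
(gf-f)(v,w)=(v_1w_3)^{q-2}\,vYw.
\end{equation}
This is a form of degree $q-1$ in each of $v$ and $w$, and such forms have sum zero over $\mathbb{P}^1(\Fq)$. Hence $\int_1f$ and $\int_2f$ are $K(1)$-invariant.

The incidence graph of the plane over $\Fq$ is connected. So any pair of functions on its points and lines with equal total sums is $(\int_1f',\int_2f')$ for some function $f'$ on $\mathcal{F}(\Fq)$. The number of points is $1$ modulo $p$. After adding a suitable $f'$ to $f$, we may therefore assume that $\int_1f=0$ and that $\int_2f$ is a constant $c$. Formula \eqref{eq:linear} still holds, and shows that $gf-\beta(g)^{-1}f$ is $K(1)$-invariant for $g\in D_0N_0$. So we may also replace $f$ by its $\beta^{-1}$-component under $D(\Fq)$.

For $g\in N_0$, the function $gf-f$ is $K(1)$-invariant and killed by $\int_1$ and $\int_2$, so it lies in $\St$. Taking for $Y$ the elementary matrix $E_{13}$ in \eqref{eq:linear} shows that $f|_{N_0}\notin\St|_{N_0}$. Thus $f$ is free in $R/P$ by Lemma \ref{lem:symbol}. Next, $\int_1f=0$ and $\int_2(f-cs)=0$ give
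\[
f\in P[T_{i+1}^{-1}]\qquad\text{and}\qquad f-cs\in P[T_i^{-1}]
\]
by Lemma \ref{lem:basic}(1). For $\lambda\gg0$ we have $T_\lambda*s\in P$ by \eqref{eq:GK}. So the free vector $T_\lambda*f\in R/P$ is $\fm$-power torsion. By Lemma \ref{lem:basic}(3), the torsion submodule contains $P(\beta^{-1})$.

It remains to show that $P(\beta^{-1})$ is large. This is Lemma \ref{lem:rankone} if $F\neq\Qp$, and is trivial if $q=2$. Let $F=\Qp$ with $p$ odd. Let $H$ be the space of forms of bidegree $(p-2,p-2)$ in $(v,w)$ modulo $vw$. It is the dual Weyl module of highest weight $(p-2,0,2-p)$. Its socle $H'$ is irreducible, and $H/H'$ is the trivial representation \cite[Proposition 3.18]{Her-thesis}. Evaluation maps $H$ to $R(\beta^{-1})$ and sends $(v_1w_3)^{p-2}$ to $e$, so it identifies $H'$ with $\sigma(\beta^{-1})$.

We claim that restriction to $N_0$ is injective on $H$. Otherwise its kernel is a line complementary to $H'$, spanned by a vector $\psi$ fixed by the Borel subgroup of $\GL_3(\Fp)$. The weights of $H$ have coordinates of absolute value at most $p-2$, so $\psi$ has weight zero. For each positive root $\gamma$, the translate $x_\gamma(u)\psi$ is then a polynomial in $u$ of degree at most $p-2$. It is constant on $\Fp$, hence constant. So $\psi$ is a highest weight vector, which is absurd.

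By the claim and Lemma \ref{lem:symbol}, an element of $H\setminus H'$ gives a free $D_0$-fixed vector in $R(\beta^{-1})/P(\beta^{-1})$. Lemmas \ref{lem:basic}(3) and \ref{lem:large}(3) finish the proof.
\end{proof}

The next lemma is essentially due to Bella\"iche and Otwinowska \cite{BO}.

\begin{lemma}\label{lem:free}
If $J$ is a block, then $P^\circ$ is a free $\cH$-module.
\end{lemma}

\begin{proof}
Filter $k[G/K]$ by the Cartan decomposition and the dominance order. The graded module is $\bigoplus_{\lambda\in\Lambda^+}k[K/K_\lambda]$, where $K_\lambda=K\cap\lambda K\lambda^{-1}$. On it, $T_j$ acts by pull-back along $K/K_{\lambda t_j}\to K/K_\lambda$, and so is injective.

Let $J=\{i,i+1\}$. The group $K_\lambda$ is generated by $D_0$, $\oN_0$ and the two simple root subgroups of $\lambda N_0\lambda^{-1}$. So it is generated by $K_{\lambda t_i}$ and $K_{\lambda t_{i+1}}$. This says that the images of $T_i$ and $T_{i+1}$ meet in the image of $T_iT_{i+1}$. In both cases the generators of $\fm$ form a regular sequence on the graded module, which is therefore free. A homogeneous basis lifts to a basis of $P^\circ$.
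\end{proof}

\begin{proposition}\label{prop:block}
Let $J$ be a block with smallest element $i$.
\begin{enumerate}
\item The representation $P/\fm P$ is large.
\item There are $\cH$-stable subrepresentations $\delta P^\circ\subseteq S_0\subseteq S_1\subseteq P^\circ$ with $\fm S_1\subseteq S_0$ and $S_1/S_0\cong P$. Here $\delta=T_i$ if $|J|=1$, and $\delta$ is one of $T_i$, $T_{i+1}$, $T_{i+1}^2-T_iT_{i+2}$ if $|J|=2$.
\item The representation $P\oplus P$ is a subquotient of $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:torsion}, there is an $\cH$-stable $P'$ with $P\subseteq P'\subseteq R$ such that $P'/P$ is large and killed by some $\fm^c$. For $\lambda\gg0$, put $L=T_\lambda P^\circ$ and $h=T_\lambda^2\Delta\in\fm$. Then $hP\subseteq L\subseteq P$ by \eqref{eq:GK}. The prime factors of $h$ are the $T_j$ and the $T_j^2-T_{j-1}T_{j+1}$, for $j\in J$.

(1) For $|J|=1$ this is Lemma \ref{lem:rankone}. Let $|J|=2$ and $g=(T_i+T_{i+1})^c$. We claim that multiplication by $g$ embeds $P'/P$ in $P/(g,h)P$. Suppose that $gx\equiv hy\bmod gP$, with $x\in P'$ and $y\in P$. Then $h^{c+1}y\in gP$, so $h^{c+1}(hy)\in gL$. As $L$ is free and $g,h$ are coprime, we get $hy\in gL$. Hence $x\in P$, proving the claim.

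Modulo $T_i+T_{i+1}$, the element $h$ is a power of $T_i$ times an element which is invertible modulo $\fm$. So $V(\fm)$ is open and closed in $V(g,h)$, and the $\fm$-power torsion of $P/(g,h)P$ is a quotient of some $P/\fm^aP$. Therefore $P/\fm^aP$ is large, and so is $P/\fm P$.

(2) Multiplication by $h^{c+1}$ shows that the $\cH[G]$-module $P'/P$ is a subquotient of $L/h^{c+1}L$. The latter is filtered by the modules $P^\circ/\delta P^\circ$, for $\delta$ a prime factor of $h$. By Lemma \ref{lem:large}(1), one of these has a large $\cH[G]$-subquotient killed by $\fm$. On it, $\cH/\fm$ acts through the center of $G$, so all its subrepresentations are $\cH$-stable. We may thus take it to be isomorphic to $P$. If $|J|=1$, then $T_i^2-T_{i-1}T_{i+1}$ is invertible modulo $\fm$, so $\delta=T_i$.

If $|J|=2$, let $\omega_0$ be the longest element of the Weyl group of $G$. The involution $g\mapsto\omega_0\,{}^tg^{-1}\omega_0$ acts on $R$ and fixes $e$ and $s$. Up to units, it exchanges $T_i$ with $T_{i+1}$, and $T_i^2-T_{i-1}T_{i+1}$ with $T_{i+1}^2-T_iT_{i+2}$. So the conclusion holds for both members $\delta,\delta'$ of one of these pairs.

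(3) If $|J|=2$, then $P^\circ/\delta\delta'P^\circ$ contains $P^\circ/\delta P^\circ\oplus P^\circ/\delta'P^\circ$ by Lemma \ref{lem:free}, and both summands are large. Apply Lemma \ref{lem:large}(3).

Let $|J|=1$, and first take $k=\Fq$. As $F\neq\Qp$, there are two linearly independent maps $\ell$. By Lemmas \ref{lem:Phi} and \ref{lem:symbol}, $Q=R/P^\circ$ has two independent vectors. The action of $D_0$ on $Q^{N_0}\otimes_{\cH}\kappa$ is locally triangularizable. Its characters are trivial on the center, so they are powers of $\alpha_i$. After rescaling by elements of $\cH$, we obtain independent $w_1,w_2\in Q^{N_0}$ such that $Y=\langle w_1\rangle\cong P(\chi_1)$ and $D_0$ acts on $w_2$ modulo $T_iY$ by a character $\chi_2$.

Since $Y^{N_0}$ has rank one, $w_2$ is free in $Q/Y$. So Lemma \ref{lem:basic} gives a map $P(\chi_2)\to Q/T_iY$ whose composite with the projection to $Q/Y$ is injective. Thus $Q/T_iY$ contains $Y/T_iY\oplus P(\chi_2)$. Both summands are large by Lemma \ref{lem:rankone}, which proves (3) over $\Fq$. By iteration every $P^m$ is a subquotient of $P$ over $\Fq$. Restricting scalars and using Lemma \ref{lem:large}(1) gives (3) over $\Fp$.
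\end{proof}

\emph{From now on $G=\PGL_n(F)$ with $(n,F)\neq(2,\Qp)$, and $k=\Fp$.}

\begin{proposition}\label{prop:G}
The representation $P\oplus P$ is a subquotient of $P$, and $P/T_iP$ is large for every $i$.
\end{proposition}

\begin{proof}
Choose a block $J$ containing $i$ and put $M=M_J$. By Proposition \ref{prop:block}(3), $R$ has a subquotient $(\Ind_M^GP_M)^2$, which contains $P\oplus P$. Apply Lemma \ref{lem:large}(3). By Proposition \ref{prop:block}(1), $\Ind_M^G(P_M/T_iP_M)$ is large. By Lemma \ref{lem:basic}(1), it is a directed union of quotients of $P/T_iP$.
\end{proof}

The next result will give absolute irreducibility. Put $R_\kappa=R\otimes_{\cH}\kappa$. For $k[G]$-submodules $S,S'$ of $R_\kappa$, write $S\lesssim S'$ if $(S+S')/S'$ is small. This relation is transitive and compatible with sums and with multiplication by elements of $\kappa$. Let $\mathcal{C}$ be the set of $g\in\kappa$ such that $gS\lesssim S$ for all $S$. By Lemma \ref{lem:large}(1), it is enough to test finitely generated $S$.

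\begin{proposition}\label{prop:rigid}
If $\xi\in\kappa$ and $k(\xi)\subseteq\mathcal{C}$, then $\xi\in k$.
\end{proposition}

\begin{proof}
Put $m=\min(2,n-1)$. Suppose that there is a counterexample $\xi$. Choose it in $k(T_i,\dots,T_{n-1})$ with $i\leq n-m$ as large as possible. Let $J=\{i,\dots,i+m-1\}$ and $M=M_J$. Let $A$ be the localization of $\cH_M$ at $\fm_M$. It is a regular local ring containing its residue field $\kappa_J=k(T_j:j\notin J)$.

Apply $\Ind_M^G(-)\otimes_{\cH_M}A$ to Proposition \ref{prop:block}(2). We obtain $A[G]$-submodules
\[
\delta L\subseteq L_0\subseteq L_1\subseteq L\subseteq R_\kappa .
\]
Here $L$ is flat over $A$ by Lemma \ref{lem:free}, the maximal ideal of $A$ kills $L_1/L_0$, and $L_1/L_0$ is $\kappa_J[G]$-isomorphic to $\kappa_JP\subseteq R_\kappa$. The element $\delta$ is a regular parameter of $A$. So $V=A+\delta A_{(\delta)}$ is a valuation ring of $\kappa$ with residue field $\kappa_J$. Write $\bar g$ for the residue of $g\in V$. We claim that
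\begin{equation}\label{eq:residue}
(g-\bar g)L_1\lesssim L_0\qquad\text{for }g\in V\cap\mathcal{C}.
\end{equation}
Write $g=a/b$ with $a,b\in A$ coprime. By flatness $(L+gL)/L\cong L/bL$, so $b^{-1}L\lesssim L$. We can write $g=g_0+\delta c/b$, where $g_0,c\in A$ and $\bar g_0=\bar g$. Then $(g-g_0)L\lesssim\delta L\subseteq L_0$ and $(g_0-\bar g)L_1\subseteq L_0$. This proves \eqref{eq:residue}.

If some non-zero $g\in k(\xi)\cap V$ had $\bar g=0$, then $L_1=g^{-1}gL_1\lesssim gL_1\lesssim L_0$, which is false. Hence $k(\xi)\subseteq V$, and the residue map embeds $k(\xi)$ in $\kappa_J$.

Let $g\in k(\xi)$. For $L_0\subseteq S\subseteq L_1$, \eqref{eq:residue} gives $\bar gS\lesssim gS+L_0\lesssim S$. So $\bar gS\lesssim S$ for every subrepresentation $S$ of $\kappa_JP$. Any finitely generated subrepresentation of $R_\kappa$ can be scaled into $P$, so $\bar g\in\mathcal{C}$. Thus $\bar\xi$ is again a counterexample. As $\delta$ involves only variables $T_j$ with $j\geq i$, we have $\bar\xi\in k(T_{i+m},\dots,T_{n-1})$. This contradicts the choice of $i$.
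\end{proof}

\section{The universal supersingular module}

Proposition \ref{prop:block} shows that $P/\fm P$ is large when $n\leq3$. This section, which is needed only for Theorem \ref{thm:ss}, treats larger $n$.

\begin{proposition}\label{prop:ss}
For $n\geq3$ there is a constant $q_0(n)$ such that $P/\fm P$ is large whenever $F\neq\Qp$ and $q\geq q_0(n)$.
\end{proposition}

Write $N_I=N_0\cap M_I$. Let $C_I$ be the space of locally constant functions on $N_I\backslash N_0$. We abbreviate $C_i=C_{\{i\}}$ and $C_{ij}=C_{\{i,j\}}$. The following is a version over local rings, with a non-explicit bound, of the sphericity theorem of Abels and Abramenko \cite{AA}.

\begin{lemma}\label{lem:opp}
Let $q$ be large in terms of $n$. If $g_i\in C_i$ and $\sum_ig_i=0$, then there are $g_{ij}=-g_{ji}\in C_{ij}$ with $g_i=\sum_{j\neq i}g_{ij}$.
\end{lemma}

\begin{proof}
Let $A=\cO/\varpi^m$, and let $\mathcal{W}$ be a family of subspaces of $\Fq^n$. Let $X(A^n,\mathcal{W})$ be the order complex of the proper non-zero direct summands $V\subset A^n$ such that, for each $W\in\mathcal{W}$, either $\overline V\cap W=0$ or $\overline V+W=\Fq^n$. Take for $\mathcal{W}$ the spans of the last $j$ basis vectors. Sending a matrix to the spans of its initial rows identifies $N_I(A)\backslash N(A)$ with the set of simplices omitting exactly the ranks in $I$. For $m$ large, the lemma therefore follows from the vanishing of $\widetilde H^{n-3}(X,k)$.

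We first prove the following for all $n\geq2$ and all $\mathcal{W}$. \emph{If $q$ is large in terms of $n$, $|\mathcal{W}|$ and $r$, then a reduced cycle $z$ of dimension $\leq n-3$ with at most $r$ simplices bounds a chain whose size is bounded in terms of $n$, $|\mathcal{W}|$ and $r$.}

We use induction on $n$. Let $H$ be a vertex of $z$ of rank $n-1$. Its link is $X(H,\{W\cap\overline H\})$, and the part of $z$ containing $H$ is the cone on a cycle of dimension $\leq n-4$ in this link. Fill that cycle by induction, and subtract from $z$ the boundary of the cone on the filling. In this way we remove all vertices of rank $n-1$, keeping the size bounded. For $q$ large there is then a summand $L$ of rank one whose reduction avoids every proper subspace of the form $W$, $\overline V$ or $\overline V+W$, with $V$ a vertex of $z$. Both $L$ and the $V+L$ are vertices of $X$. The inclusions $V\subseteq V+L\supseteq L$ give a filling of bounded size.

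Now choose, by induction on the dimension, chains $c(\sigma)$ with $\partial c(\sigma)=\sigma-c(\partial\sigma)$ for all simplices $\sigma$ of dimension $\leq n-3$. By the statement just proved, this is possible with sizes bounded in terms of $n$, once $q$ is large in terms of $n$. So $X$ has no reduced homology, and hence no reduced cohomology, in degrees $\leq n-3$.
\end{proof}

\begin{lemma}\label{lem:product}
If $F\neq\Qp$ and $q>4^n$, there is a continuous additive $\ell:\cO\to\Fp$ such that the function $x\mapsto\prod_d\ell(x_{d,d+1})$ on $N_0$ does not belong to $\sum_iC_i$.
\end{lemma}

\begin{proof}
Take $\ell$ non-zero, and non-zero on $\varpi\cO$ if $p\in\varpi^2\cO$. Each fibre of $\ell$ then meets at least $\sqrt q>2^n$ residue classes modulo $\varpi$.

For an $n\times n$ matrix $g$ over $\cO$ and a set $I$ of $d$ rows, let $m(I)$ be the minor on the columns $1,\dots,d$. For $d<n$, let $m'(I)$ be the minor on the columns $1,\dots,d-1,d+1$, and put $\eta(I)=m'(I)/m(I)$. We construct $g$ so that all $m(I)$ are units and
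\begin{equation}\label{eq:tri}
\ell\big(\eta(\{1,\dots,d-1,j\})\big)=\begin{cases}1&\text{if }j=d,\\0&\text{if }j>d.\end{cases}
\end{equation}
Fill the first column with $1$'s, and choose the other entries column by column, from top to bottom. Consider $g_{j,d+1}$. Each minor of size $d+1$ whose last row is $j$ forbids one residue class for it. If $j\geq d$, the argument of $\ell$ in \eqref{eq:tri} is an affine function of $g_{j,d+1}$ with unit slope. So a suitable entry exists.

For $\omega\in S_n$, let $x^\omega\in N_0$ be the matrix whose first $d$ rows have the same span as the rows $\omega(1),\dots,\omega(d)$ of $g$, for every $d$. Then $x^\omega_{d,d+1}=\eta(\omega\{1,\dots,d\})$. The linear form $f\mapsto\sum_\omega\mathrm{sgn}(\omega)f(x^\omega)$ kills $C_i$, because $x^\omega$ and $x^{\omega\circ(i\ i+1)}$ lie in the same coset of $N_{\{i\}}$. On our product it takes the value $1$. Indeed, if $\omega\neq1$, the least $d$ with $\omega(d)\neq d$ contributes a zero factor by \eqref{eq:tri}.
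\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ss}]
Put $R_I=\Ind_{M_I}^GP_{M_I}^\circ\subseteq R$, abbreviate as before, and let $\Sigma=\sum_iR_i$. Note that $R_{ij}\subseteq R_i\cap R_j$. Let $U$ be the unipotent radical of $M_IN$. For $f\in R_I$, apply Lemma \ref{lem:symbol}(1) for $M_I$ to the functions $m\mapsto f(my)$, $y\in N$. It shows that a leading coefficient $f_\lambda$ is left invariant under $\lambda N_I\lambda^{-1}$. Conversely, any locally constant compactly supported function on $N$ with this invariance is the only leading coefficient, at $\lambda$, of an element of $R_I$. To see this, add up functions supported on $M_I\oN\Omega$, with $\Omega\subset U$ compact open, whose value on $\Omega$ is a fixed $(N\cap M_I)$-translate of $\lambda s_{M_I}$.

We claim that $\sym(\Sigma)\subseteq\sum_iC_i$. Write a non-zero $f\in\Sigma$ as $\sum f^i$ with $f^i\in R_i$. Let $h$ be the greatest height of a non-zero coefficient of any $f^i$, and choose the expression with $h$ minimal. Suppose that all coefficients of $f$ of height $h$ vanish. For each $\lambda$ of height $h$, apply Lemma \ref{lem:opp} to the $f^i_\lambda$ on each coset of $\lambda N_0\lambda^{-1}$ meeting their supports. Lift the resulting functions to elements $f^{ij}=-f^{ji}\in R_{ij}$. Replacing $f^i$ by $f^i-\sum_jf^{ij}$ lowers $h$, a contradiction. So the leading coefficients of $f$ have height $h$, and the claim follows.

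Take $\ell$ as in Lemma \ref{lem:product} and define a $k[\Lambda]$-valued function on $N_0$ by
\[
\Phi(x)=\prod_{i=1}^{n-1}\Phi_{i,\ell}(x_{i,i+1}).
\]
For $u\in N_0$, expand $u\Phi-\Phi$ as a telescoping sum. Its $i$-th term is the product of the function $u_{i,i+1}\Phi_{i,\ell}-\Phi_{i,\ell}\in P^\circ_{M_{\{i\}}}$ of $x_{i,i+1}$ and a function of the other superdiagonal entries. The values of the latter involve no negative power of $T_i$, so this term lies in $R_i$. Hence $\Phi$ is $N_0$-fixed modulo $\Sigma$. It has a single leading coefficient, with symbol $\prod\ell(x_{i,i+1})$. By the claim and Lemmas \ref{lem:product} and \ref{lem:symbol}(2), $\Phi$ is free in $R/\Sigma$.

Over $\Fq$, some $D(\Fq)$-eigencomponent of $\Phi$ is free. Every character of $D_0$ is a product of roots, since $G$ is adjoint. By Lemmas \ref{lem:basic}(3), \ref{lem:rankone} and \ref{lem:large}(2), $R/\Sigma$ is large. So is the image of some $T_\lambda^{-1}P$ in it. By \eqref{eq:GK} for the groups $M_{\{i\}}$, this image is killed by the ideal
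\[
\mathfrak{a}=\big(T_i^a(T_i^2-T_{i-1}T_{i+1}):1\leq i\leq n-1\big)
\]
for $a$ large. Thus $P/\mathfrak{a}P$ is large.

At a zero of $\mathfrak{a}$, either all $T_i$ vanish or $T_i=\zeta^i$ with $\zeta^n=1$. So $\cH/\mathfrak{a}$ has finite length, and $P/\mathfrak{n}P$ is large for some maximal ideal $\mathfrak{n}\supseteq\mathfrak{a}$. If $\mathfrak{n}\neq\fm$, then $P/\mathfrak{n}P=R/\mathfrak{n}R$ is a principal series over a finite field. It has finite length \cite{Vig}, whereas $P$ does not. Hence $\mathfrak{n}=\fm$.
\end{proof}

\section{Proofs of main theorems}

In any quotient of $P$, we write $v$ for the image of $e$.

\begin{lemma}\label{lem:step}
Let $Q$ be a proper quotient of $P$, and let $Y\subseteq Q$ be a large subrepresentation. Then $Q$ has a large quotient onto which $Y$ surjects.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:G}, after passing to a quotient of $Q$ we may assume that $Y$ contains $P\oplus P$. Let $w_1,w_2$ be the two copies of $e$. By Lemma \ref{lem:basic}(2), $v$ is killed by a non-zero element of $\cH$. So $w_1-v$ and $w_2$ are independent. Both are images of $e$ under maps $P\to Q$, so they again generate $P\oplus P$. The quotient $Q/\langle w_1-v\rangle$ therefore contains $P$, and it is generated by $w_1\in Y$.
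\end{proof}

We refer to this operation as \emph{protecting} $Y$. Afterwards $Y$ surjects onto every further quotient.

\begin{proposition}\label{prop:limit}
Every large proper quotient $Q_0$ of $P$ has $2^{\aleph_0}$ pairwise non-isomorphic absolutely irreducible quotients $\pi$ with the following property. For all $i$ and $m$, there is a map $P\to\pi$ such that the image $w$ of $e$ satisfies
\begin{equation}\label{eq:Jordan}
T_i^m*w\neq0\qquad\text{and}\qquad T_i^{m+1}*w=0.
\end{equation}
\end{proposition}

\begin{proof}
We construct large quotients $Q_0\twoheadrightarrow Q_1\twoheadrightarrow\cdots$ and put $\pi=\varinjlim Q_j$. As $v\neq0$ in every $Q_j$, we have $\pi\neq0$. The set $P$ is countable, so we can arrange the tasks below in a sequence and perform one at each stage. Let $Q$ be the current quotient. By Zorn's lemma we may first pass to a quotient in which a copy of $P$ is an essential subrepresentation. Then every non-zero subrepresentation of $Q$ is large.

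\emph{Task 1, for $x\in P$.} If $x\neq0$ in $Q$, protect $\langle x\rangle$. These tasks make $\pi$ irreducible.

\emph{Task 2, for a pair $(i,m)$.} Divide $Q$ by $T_i^{m+1}P$, and protect $T_i^mP/T_i^{m+1}P$, which is large by Proposition \ref{prop:G}. This gives \eqref{eq:Jordan}.

\emph{Task 3, for $x\in P$.} We ensure that an endomorphism of $\pi$ sending $v$ to $x$, if there is one, is a scalar. If some $r\in k[G]$ has $rv=0$ and $rx\neq0$ in $Q$, protect $\langle rx\rangle$. Then there is no such endomorphism.

Otherwise $v\mapsto x$ defines an endomorphism $\theta$ of $Q$, and we need only consider the case where $\theta$ descends to $\pi$. Since $P$ is essential in $Q$, the vectors $e$ and $\theta e$ are not independent. So $\theta(he)=h'e$ for some $h,h'\in\cH$ with $h\neq0$. Thus $\theta$ acts on $hP$ by $\xi=h'/h$. If $\xi\in k$, protect $hP$. Then $\theta=\xi$ on $\pi$.

If $\xi\notin k$, Proposition \ref{prop:rigid} gives polynomials $a,b\in k[X]$ with $b\neq0$, and a finitely generated $S\subseteq R_\kappa$, such that $a(\xi)b(\xi)S\not\lesssim b(\xi)^2S$. Rescale $S$ into $h^dP$ with $d$ large. Then $S\subseteq Q$, and these two polynomials in $\xi$ agree on $S$ with the same polynomials in $\theta$. Divide $Q$ by $b(\theta)^2S$, and protect the image of $a(\theta)b(\theta)S$, which is large. If $\theta$ descended to $\pi$, then $b(\theta)$ would be zero or injective there. In both cases it would kill the image of $S$, contrary to the protection. So $\theta$ does not descend.

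It follows that $\mathrm{End}_G(\pi)=k$, so $\pi$ is absolutely irreducible by the density theorem.

Finally, after each task pass again to a quotient containing $P$, and either divide by $T_1P$ or protect $T_1P$. Both options leave a large quotient. Different sequences of options give different kernels of $Q_0\to\pi$. A given $\pi$ is countable, so it accounts for only countably many kernels. We therefore obtain $2^{\aleph_0}$ isomorphism classes.
\end{proof}

The last lemma uses the Bruhat filtration in the manner of \cite{Vig}. In it, $D$, $N$ and $t_i$ are taken in $\GL_n(F)$.

\begin{lemma}\label{lem:induced}
Let $\rho$ be a smooth representation of $M=\GL_i(F)\times\GL_{n-i}(F)$ with a central character, over any field of characteristic $p$. Let $\pi$ be a subquotient of $\Ind_M^{\GL_n(F)}\rho$, and put $m=\binom ni$. If $w\in\pi^{D_0N_0}$ is killed by a power of $T_i$, then $T_i^m*w=0$.
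\end{lemma}

\begin{proof}
Let $U$ and $\overline U$ be the upper and lower unipotent radicals attached to $M$, and let $B=DN$. The group $U$ is an $F$-vector space, and $T_i*w=\sum_{u\in U_0/\varpi U_0}ut_iw$. The $m$ cells $M\overline U\omega B$ give a $B$-stable filtration of the induced representation, starting with the open cell $\omega=1$. Its graded pieces are $C_c^\infty(N_\omega,\rho)$, where $N_\omega=N\cap\omega^{-1}U\omega$.

Every $B$-subrepresentation $S$ of such a piece has the form $C_c^\infty(N_\omega,\rho')$ for a subspace $\rho'$. Indeed, $\omega^{-1}t_i\omega$ acts by contracting supports and multiplying values by a non-zero scalar $\zeta$. Let $\rho'$ be the set of $y\in\rho$ with $\mathbf{1}_{N_{\omega,0}}\otimes y\in S$. Contracting and translating gives $C_c^\infty(N_\omega,\rho')\subseteq S$. If the quotient were non-zero, it would contain a non-zero function supported on $N_{\omega,0}$, and then one which is also $N_{\omega,0}$-fixed. This contradicts the definition of $\rho'$.

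So $\pi$ has a $B$-stable filtration with $m$ steps. The elements of the step attached to $\omega$ can be viewed as functions $f$ on $B$, with values in a subquotient space of $\rho$, which are left invariant under $U'=U\cap\omega^{-1}\overline U\omega$. Let $f$ be such a function, fixed by $D_0N_0$.

If the cell is not open, then $U'\neq1$. For $b\in B$, the function $u\mapsto f(but_i)$ on $U$ is invariant under $\varpi U_0$ and under the non-zero subspace $b^{-1}U'b$. Its sum over $U_0/\varpi U_0$ is therefore zero, that is, $T_i*f=0$. It follows that $T_i^{m-1}*w$ lies in the step attached to the open cell.

On the open cell, $f$ is a function on $U/U_0$. It is invariant under scaling by $1+\varpi\cO$, because the central character of $\rho$ is trivial on pro-$p$ groups. We have
\[
(T_i*f)(a)=\zeta\sum_{u\in U_0/\varpi U_0}f\big(\varpi^{-1}(a+u)\big).
\]
Let $a\in\varpi^{-j}U_0\setminus\varpi^{1-j}U_0$ with $j\geq1$. Scaling by $1+\varpi^j\cO$ shows that the summand is invariant under translating $u$ by the line $\Fq\varpi^ja$, so the sum vanishes. Thus $T_i*f$ is supported on $U_0$ and constant there. On such functions $T_i$ acts by $\zeta\neq0$. So if $f$ is killed by a power of $T_i$, then $T_i*f=0$.
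\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:G}, we can apply Proposition \ref{prop:limit} to $Q_0=P/T_1P$. Let $\pi$ be one of the resulting representations, inflated to $\GL_n(F)$. By \eqref{eq:Jordan}, $T_1$ has nilpotent Jordan blocks of unbounded size on $\mathrm{Hom}_K(\St,\pi)$. This space is therefore infinite-dimensional, and $\pi$ is not admissible.

Suppose that a scalar extension of $\pi$ is a subquotient of a representation induced from a proper Levi subgroup, the inducing representation having a central character. By induction in stages, we may assume that the Levi subgroup is $\GL_i(F)\times\GL_{n-i}(F)$. Then Lemma \ref{lem:induced} contradicts \eqref{eq:Jordan} for $m=\binom ni$. Hence $\pi$ is supercuspidal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
The module $P/\fm P$ is large, by Proposition \ref{prop:block}(1) if $n\leq3$ and by Proposition \ref{prop:ss} otherwise. Repeat the previous proof with $Q_0=P/\fm P$.
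\end{proof}

\begin{remark}\label{rmk:end}
Some condition on $\rho$ is needed in the definition of supercuspidality, since every quotient of $P$ is a subquotient of the induced representation $R$. No condition is needed for subrepresentations. For any smooth $\rho$, a $K$-map from $\St$ to $\Ind_M^G\rho$ sends $e$ to a function supported on $M\overline UU_0$ and constant on $U_0$. There $T_i$ acts through the automorphism $t_i$ of $\rho$, if $t_i$ is central in $M$. So by \eqref{eq:Jordan}, our representations embed in no properly induced representation, and all their proper Jacquet modules vanish.
\end{remark}

\begin{remark}
We have not proved Theorem \ref{thm:ss} for $n\geq4$ when $F=\Qp$ or $q<q_0(n)$. The only missing input is the largeness of $P/\fm P$. Also, Theorem \ref{thm:ss} provides a generating vector killed by all the $T_i$. We do not claim that the $T_i$ act locally nilpotently on $\mathrm{Hom}_K(\sigma,\pi)$ for every weight $\sigma$.
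\end{remark}

\end{document}
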